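\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\fy}{\varphi}
\newcommand{\na}{\nabla}
\newcommand{\I}{\infty}
\newcommand{\lec}{\lesssim}
\newcommand{\LR}[1]{\langle #1\rangle}

\title[Scattering threshold for the beam equation]{Traveling waves as the scattering threshold\\ for the focusing beam equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify, without any symmetry assumption, the solutions of
$\ddot u+\Delta^2u+u=|u|^\al u$ on $\R^d$, $d\ge2$, which lie below the ground state traveling wave of some speed, for all energy-subcritical powers $\al\ge 8/(d-1)$. Those with small potential energy scatter, and the others are unbounded in the energy space. The latter blow up in finite time if $(d-2)\al\le8$. The energy-momentum threshold is sharp. Speed zero gives scattering below the static ground state, and the other speeds reach higher energies. The main difficulty is that no Lorentz or Galilean transform is available to remove the momentum.
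\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The problem and overview}
We consider the long time behavior of finite energy solutions to the focusing beam equation
\begin{equation}\label{B}
 \ddot u+\Delta^2u+u=f(u):=|u|^\al u,\qquad u:\R^{1+d}\to\R .
\end{equation}
The energy space is $\cH=H^2\times L^2$, with
$\|(\fy,\psi)\|_\cH^2=\|\Delta\fy\|_2^2+\|\fy\|_2^2+\|\psi\|_2^2$.
Put $r=\al+2$ and $N(\fy)=\|\fy\|_r^r$. The energy and the momentum of $U=(u,\dot u)$,
\[
 E(U)=\frac12\|U\|_\cH^2-\frac1rN(u),\qquad P(U)=-\int_{\R^d}\dot u\,\na u\,dx,
\]
are conserved. The question is which solutions scatter, that is, approach free solutions in $\cH$ as $t\to\pm\I$.

Small data scattering is due to Levandosky \cite{L2}. For the defocusing sign, scattering of all solutions was conjectured by Levandosky and Strauss \cite{LS}. It was proved by Pausader for mass-supercritical, energy-subcritical powers when $d\ge5$ \cite{P1} and when $2\le d\le4$ \cite{P2}. The focusing equation has traveling waves $\fy(x-ct)$ of every speed $|c|<\sqrt2$ \cite{L1}. Below the energy of the static ground state, the potential well method of Payne and Sattinger \cite{PS} separates global solutions from blow-up solutions. One expects the global ones to scatter, as Kenig and Merle \cite{KM} proved for the radial energy-critical Schr\"odinger equation, and Ibrahim, Masmoudi and Nakanishi \cite{IMN} for the Klein-Gordon equation. For \eqref{B} we know of no such result without a symmetry assumption, and of no scattering criterion given by the traveling waves of nonzero speed.

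The obstacle is the momentum. For the Klein-Gordon equation, a Lorentz transform shows that a minimal non-scattering solution has $P=0$, and the virial identity then excludes it. The same transform reduces traveling waves to static ones. For \eqref{B} there is no such transform. Moreover the velocity of a solution is not determined by $E$ and $P$, and the energy flux is not even defined on $\cH$.

In the defocusing case, Pausader \cite{P2} avoided this obstacle by using the virial identity only in a direction orthogonal to $P$. Inui, Komada and Nishimura \cite{IKN} recently used that identity to prove non-radial scattering for the fourth-order Schr\"odinger equation with $\dot H^{1/2}$-critical and supercritical powers, which corresponds to our lower bound on $\al$. These are the closest earlier works, and we use the same identity. With the focusing sign one has to determine the sign of the transverse virial functional, which does not see the derivatives along $P$ alone.

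Two observations allow us to do this below every traveling wave. First, the potential well for the action $E-c\cdot P$ can be described by a bound on $N(u)$ which depends only on $|c|$. Hence $c$ can be turned parallel to the momentum of a given solution without leaving the well. Second, the transverse dilation then leaves the term of the action containing $c$ unchanged. It follows that the transverse virial functional is positive on one side of the well and negative on the other, whatever the speed. That different scaling derivatives of the action should cut the region below the threshold in the same way is a principle established in \cite{IMN} for isotropic scalings in the Klein-Gordon case. Lemma \ref{sign} is an anisotropic version with velocity.

\subsection{Main result}
We assume throughout that
\begin{equation}\label{range}
 d\ge2,\qquad \al\ge\frac8{d-1},\qquad (d-4)\al<8 .
\end{equation}
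For $c\in\R^d$ with $s=|c|<\sqrt2$, the quadratic form
\[
 Q_c(\fy)=\|\Delta\fy\|_2^2+\|\fy\|_2^2-\|c\cdot\na\fy\|_2^2
 \ \ge\ (1-s^2/2)\big(\|\Delta\fy\|_2^2+\|\fy\|_2^2\big)
\]
is coercive on $H^2$. With $\ga=\al/(2r)$, define
\begin{equation}\label{defm}
 N_s=\inf_{0\ne\fy\in H^2}\left[\frac{Q_c(\fy)}{N(\fy)^{2/r}}\right]^{r/\al}>0,
 \qquad m(s)=\ga N_s .
\end{equation}
By rotation, these numbers depend only on $s$. The number $m(s)$ is the least action $E-c\cdot P$ of a traveling wave with velocity $c$; see Proposition \ref{ground}.

\begin{thm}\label{main}
Assume \eqref{range}. Let $U=(u,\dot u)$ be a maximal solution of \eqref{B} in $\cH$ such that
\begin{equation}\label{below}
 E(U)<m(s)+s|P(U)|\quad\text{for some } s\in[0,\sqrt2).
\end{equation}
Then $N(u(0))\ne N_s$, and the following holds.
\begin{enumerate}
\item If $N(u(0))<N_s$, then $U$ is global, and there are free solutions $U_\pm$ with $\|U(t)-U_\pm(t)\|_\cH\to0$ as $t\to\pm\I$.
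\item If $N(u(0))>N_s$, then $\|U(t)\|_\cH$ is unbounded both for $t>0$ and for $t<0$. If in addition $(d-2)\al\le8$ or $s=0$, then $U$ blows up in finite time in both directions.
\end{enumerate}
\end{thm}

Since (1) and (2) exclude each other, the splitting does not depend on the choice of $s$ in \eqref{below}. The case $s=0$ reads as follows, by Lemma \ref{well}.

\begin{cor}
Assume \eqref{range} and $E(U)<m(0)$. If $Q_0(u(0))\ge N(u(0))$, then $U$ scatters in both time directions. Otherwise it blows up in finite time in both directions.
\end{cor}

The theorem goes beyond the static ground state. Indeed $m(s)\ge(1-s^2/2)^{r/\al}m(0)$, so that $\sup_s\,(m(s)+s|P|)>m(0)$ whenever $P\ne0$. The next statement shows that it is sharp at every speed.

\begin{prop}\label{ground}
For $s=|c|<\sqrt2$ there is $\fy_c\in H^2$ such that $\fy_c(x-ct)$ solves \eqref{B}, and its initial data $\Phi_c=(\fy_c,-c\cdot\na\fy_c)$ satisfy
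\[
 E(\Phi_c)-c\cdot P(\Phi_c)=m(s),\qquad N(\fy_c)=N_s .
\]
The data $\la\Phi_c$ belong to case (1) for $0<\la<1$, and to case (2) for $\la>1$.
\end{prop}

A traveling wave is bounded and does not scatter, so $m(s)$ cannot be replaced with a larger number in \eqref{below}.

For $d\ge3$, the range \eqref{range} contains every mass-supercritical, energy-subcritical power for which $f$ is a polynomial. We do not settle the powers $8/d<\al<8/(d-1)$, nor the case $d=1$. Beyond $\al>8/d$, the lower bound in \eqref{range} is used only in Lemma \ref{sign}. In case (2) with $s>0$ and $(d-2)\al>8$, we do not exclude growth in infinite time.

\subsection{Notation}
We write $\Omega=\sqrt{1+\Delta^2}$ and $\tau_y\fy=\fy(\cdot-y)$. The free evolution $V(t)$ is a unitary group on $\cH$ which commutes with $\tau_y$ and preserves $P$. We let $\pi(\fy,\psi)=\fy$ and $N(\Phi)=N(\pi\Phi)$. We split $x=(x_1,x')\in\R\times\R^{d-1}$, and $\na'$, $\Delta'$ act on $x'$. We use the exponents
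\begin{equation}\label{exps}
 \theta=\frac{d\al}{4r},\qquad q=\frac2\theta,\qquad a=\frac{\al}{1-\theta}.
\end{equation}
The conditions $(d-4)\al<8$ and $\al>8/d$ give $0<\theta<1$, $2<q<a$ and $r<a$. Implicit constants may depend on $d$, $\al$ and $s$.

\section{Variational characterizations}
Let $s=|c|<\sqrt2$. For $\Phi=(\fy,\psi)\in\cH$ put
\begin{align*}
 J_c(\fy)&=\tfrac12Q_c(\fy)-\tfrac1rN(\fy),\\
 S_c^0(\Phi)&=\tfrac12\|\Phi\|_\cH^2-c\cdot P(\Phi)=\tfrac12Q_c(\fy)+\tfrac12\|\psi+c\cdot\na\fy\|_2^2,\\
 S_c(\Phi)&=E(\Phi)-c\cdot P(\Phi)=S^0_c(\Phi)-\tfrac1rN(\fy)\ \ge\ J_c(\fy).
\end{align*}
The form $S_c^0$ is equivalent to $\|\cdot\|_\cH^2$ and invariant under $V(t)$ and $\tau_y$.

\subsection{The two sides of the well}
\begin{lem}\label{well}
Let $\Phi=(\fy,\psi)\in\cH$.
\begin{enumerate}
\item If $N(\fy)\le N_s$, then $N(\fy)\le Q_c(\fy)$ and $S_c(\Phi)\ge\frac\al rS_c^0(\Phi)\ge\ga N(\fy)$.
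\item If $N(\fy)=N_s$, then $J_c(\fy)\ge m(s)$.
\item If $N(\fy)\ge N_s$, then $Q_c(\fy)-N(\fy)\le-2\big(m(s)-J_c(\fy)\big)$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{defm}, $Q_c\ge N_s^{\al/r}N^{2/r}$. If $N\le N_s$, this gives $N\le Q_c\le2S_c^0$, and (1) and (2) follow. For (3), use $Q_c-N=2J_c-2\ga N$.
\end{proof}

Define
\begin{align*}
 \K_c^+&=\{\Phi\in\cH\mid S_c(\Phi)<m(s),\ N(\Phi)<N_s\},\\
 \K_c^-&=\{\Phi\in\cH\mid S_c(\Phi)<m(s),\ N(\Phi)>N_s\}.
\end{align*}
By Lemma \ref{well}(2) they cover $\{S_c<m(s)\}$, and each is invariant under the flow. Solutions in $\K_c^+$ are bounded by Lemma \ref{well}(1), and hence global by Lemma \ref{local} below. Condition \eqref{below} says that $S_c(U)<m(s)$ for some $c$ of length $s$.

\begin{proof}[Proof of Proposition \ref{ground}]
The infimum in \eqref{defm} is attained \cite{L1}; a short proof is given after Lemma \ref{profile}. Multiply a minimizer by a constant so that $Q_c(\fy_c)=N(\fy_c)$. Then $N(\fy_c)=N_s$, and the Euler-Lagrange equation is
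\[
 \Delta^2\fy_c+(c\cdot\na)^2\fy_c+\fy_c=f(\fy_c).
\]
Thus $\fy_c(x-ct)$ solves \eqref{B}. Finally $S_c(\la\Phi_c)=(\la^2/2-\la^r/r)N_s$, which is less than $m(s)$ for $0<\la\ne1$.
\end{proof}

\subsection{Sign of the transverse virial functional}
Let
\[
 K(\fy)=2\|\Delta'\fy\|_2^2+2\|\partial_1\na'\fy\|_2^2-(d-1)\ga N(\fy).
\]
\begin{lem}\label{sign}
Let $c=(s,0,\dots,0)$, and let $0\ne\fy\in H^2$ satisfy $J_c(\fy)<m(s)$. Then $K(\fy)>0$ if $N(\fy)<N_s$, and $K(\fy)<0$ if $N(\fy)>N_s$.
\end{lem}
\begin{proof}
Put $\sigma=(d-1)\al/2\ge4$, $A_1=\|\Delta'\fy\|_2^2$ and $A_2=\|\partial_1\na'\fy\|_2^2$, so that $K(\fy)=2A_1+2A_2-\sigma N(\fy)/r$. The dilation
\[
 \fy_\la(x)=\la^{(d-1)/2}\fy(x_1,\la x')
\]
preserves $\|\fy\|_2$, $\|\partial_1\fy\|_2$ and $\|\partial_1^2\fy\|_2$, while $N(\fy_\la)=\la^\sigma N(\fy)$. Choose $\la$ with $N(\fy_\la)=N_s$. By Lemma \ref{well}(2),
\[
 0<J_c(\fy_\la)-J_c(\fy)=2A_1\frac{\la^4-1}4+2A_2\frac{\la^2-1}2-\frac{\la^\sigma-1}rN(\fy).
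\]
For every $\la>0$, the function $k\mapsto(\la^k-1)/k=\int_1^\la z^{k-1}dz$ is nondecreasing on $(0,\I)$. So the right side is at most $\sigma^{-1}(\la^\sigma-1)K(\fy)$. Hence $K(\fy)$ has the sign of $\la-1$, which is the sign of $N_s-N(\fy)$.
\end{proof}

\section{Blow-up}
In this section we reduce the finite time statements in Theorem \ref{main}(2) to the absence of bounded solutions in $\K_c^-$. We use the concavity method of Levine \cite{Lev}, in the way introduced by Cazenave \cite{Caz} for the Klein-Gordon equation.

\begin{lem}\label{bounded}
Let $U$ be a solution on $[0,\I)$. Then $U(0)\notin\K_0^-$. If $(d-2)\al\le8$, then $U$ is bounded in $\cH$ on $[0,\I)$.
\end{lem}
\begin{proof}
The function $y=\|u\|_2^2$ satisfies
\begin{equation}\label{ydd}
 \ddot y=2\|\dot u\|_2^2-2\big(Q_0(u)-N(u)\big)=(\al+4)\|\dot u\|_2^2+\al Q_0(u)-2rE .
\end{equation}
Suppose that $y>2r|E|/\al$ and $\dot y>0$ at some time. These inequalities persist, and from then on $y\ddot y\ge(1+\al/4)\dot y^2$. Thus $y^{-\al/4}$ is positive, concave and strictly decreasing on a half-line, which is impossible. So $y$ is bounded. In $\K_0^-$ we would have $\ddot y\ge4(m(0)-E)>0$ by Lemma \ref{well}(3). This proves the first claim.

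Testing \eqref{ydd} against translates of a fixed bump function, and using $\|U\|_\cH^2=2E+2N(u)/r$, we get
\begin{equation}\label{avg}
 \sup_{t\ge1}\int_t^{t+1}N(u(t'))\,dt'<\I .
\end{equation}
Let $\Lambda\ge1+|E|$, and let $[t_1,t_2]$ be an interval on which $\Lambda\le N(u)\le2\Lambda$, with the two extreme values taken at the two ends. On this interval $\|U\|_\cH\lec\Lambda^{1/2}$. The Gagliardo-Nirenberg inequality $\|w\|_r\lec\|\Delta w\|_2^\theta\|w\|_2^{1-\theta}$ gives
\[
 \Lambda^{1/r}\lec\|u(t_2)-u(t_1)\|_r\lec(t_2-t_1)^{1-\theta}\Lambda^{1/2},
\]
that is, $t_2-t_1\gtrsim\Lambda^{-a/(2r)}$. Now $a\le2r$ is equivalent to $(d-2)\al\le8$. In that case $\int_{t_1}^{t_2}N(u)\,dt\gtrsim1$.

By \eqref{avg}, there is $\Lambda_0\ge1+|E|$ such that each interval $[t,t+1]$ with $t\ge1$ contains a time at which $N(u)\le\Lambda_0$. If it also contains a time at which $N(u)\ge2^k\Lambda_0$, then it contains $k$ non-overlapping intervals as above. By \eqref{avg}, $k$ is bounded. Hence so are $N(u)$ and $\|U\|_\cH$.
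\end{proof}

\section{Global space-time norm}
Here we set up the local and perturbation theory. The spaces are analogous to those used for the Schr\"odinger equation by Kato \cite{Kato} and by Fang, Xie and Cazenave \cite{FXC}. On a time interval $I$, let
\[
 X=L^a_tL^r_x,\quad X^*=L_t^{a/(\al+1)}L^{r'}_x,\quad Y=L^q_tW^{1,r}_x,\quad Y^*=L^{q'}_tW^{1,r'}_x .
\]
We write \eqref{B} as
\[
 u=\pi V(t)U(0)+\D f(u),\qquad \D g(t)=\int_0^t\frac{\sin((t-t')\Omega)}{\Omega}\,g(t')\,dt' .
\]

\subsection{Strichartz-type estimates}
We take from \cite{GPW} (see also \cite{L2,P1}) the following decay estimates for the Littlewood-Paley projections, where $M\ge1$ is dyadic:
\[
 \|P_{\le1}e^{it\Omega}\|_{L^1\to L^\I}\lec|t|^{-d/4},\qquad
 \|P_Me^{it\Omega}\|_{L^1\to L^\I}\lec\min(M^d,|t|^{-d/2}).
\]
The last bound is at most $M^{d/2}|t|^{-d/4}$. Interpolating with $L^2$, we obtain
$\|P_M\Omega^{-1}e^{it\Omega}\|_{L^{r'}\to L^r}\lec M^{2\theta-2}|t|^{-\theta}$.
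Since $\theta<1$, summation gives
\begin{equation}\label{decay}
 \|\Omega^{-1}e^{it\Omega}g\|_r\lec|t|^{-\theta}\|g\|_{r'} .
\end{equation}
By density, $\|\pi V(t)\Phi\|_r\to0$ as $|t|\to\I$ for every $\Phi\in\cH$.

The $TT^*$ argument gives $\|\Omega^{-1/2}e^{it\Omega}\fy\|_{L^qL^r}\lec\|\fy\|_2$, and $\Omega^{1/2}$ is equivalent to $\LR\na$ on $L^r$ and $L^{r'}$. We combine this with the Sobolev embedding $H^2\subset L^r$, and apply the Hardy-Littlewood-Sobolev inequality to \eqref{decay}, noting that $1+1/a=\theta+(\al+1)/a$ and $a>\al+1$. The result is
\begin{equation}\label{Stz}
\begin{gathered}
 \|\pi V(t)\Phi\|_{X\cap Y\cap L^\I L^r}\lec\|\Phi\|_\cH,\qquad \|\D g\|_X\lec\|g\|_{X^*},\\
 \|\D g\|_Y+\|(\D g,\partial_t\D g)\|_{L^\I\cH}\lec\|g\|_{Y^*}.
\end{gathered}
\end{equation}
The time derivatives of $\pi V(t)\Phi$ and $\D g$ obey the same bounds in $L^qW^{-1,r}$ as the functions do in $Y$. Since $1/q'=\al/a+1/q$, H\"older's inequality gives
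\begin{equation}\label{nonlin}
\begin{aligned}
 \|f(u)-f(v)\|_{X^*}&\lec(\|u\|_X+\|v\|_X)^\al\|u-v\|_X,\\
 \|f(u)\|_{Y^*}&\lec\|u\|_X^\al\|u\|_Y .
\end{aligned}
\end{equation}

\begin{lem}\label{local}
\begin{enumerate}
\item There is $\eta>0$ such that, if $0\in I$ and $\|\pi V(t)\Phi\|_{X(I)}\le\eta$, then the solution with data $\Phi$ exists on $I$ and $\|u\|_{X(I)}\le2\|\pi V(t)\Phi\|_{X(I)}$. Also, for any $\Phi\in\cH$ and either sign, there is a solution near $t=\pm\I$ with $\|U(t)-V(t)\Phi\|_\cH\to0$.
\item For $\|\Phi\|_\cH\le B$, the solution exists on $[-T,T]$ with $T=T(B)>0$, belongs to $C([-T,T];\cH)\cap Y$, and depends continuously on $\Phi$ in this space. It is unique in $X$, and it conserves $E$ and $P$.
\item A global solution with $\|u\|_{X(0,\I)}<\I$ scatters as $t\to\I$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{Stz} and \eqref{nonlin}, the Duhamel map is a contraction for the distance of $X$ on the complete set
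\[
 \{u\mid \|u\|_X\le2\|\pi V(t)\Phi\|_X,\ \|u\|_Y\le C\|\Phi\|_\cH\}.
\]
The same holds when the integral starts from $\pm\I$. This proves (1). It also proves existence in (2), because $\|\pi V(t)\Phi\|_{X(-T,T)}\lec T^{1/a}B$.

Uniqueness and continuous dependence in $X$ follow from the first estimate in \eqref{nonlin}. If $u_n\to u$ in $X$, write
\[
 \na f(u_n)-\na f(u)=f'(u_n)\na(u_n-u)+(f'(u_n)-f'(u))\na u .
\]
The last term tends to $0$ in $L^{q'}L^{r'}$, which gives continuous dependence in $Y\cap C_t\cH$. The conservation laws follow by mollifying in $x$, since $f(u)\in Y^*$, $u\in Y$ and $\dot u\in L^qW^{-1,r}$.

For (3), split $(0,\I)$ into finitely many intervals on which $u$ is small in $X$. Then $u\in Y(0,\I)$ and $f(u)\in Y^*(0,\I)$, so $V(-t)U(t)$ converges in $\cH$.
\end{proof}

\subsection{Perturbation}
\begin{lem}\label{stab}
For each $B>0$ there is $\varepsilon>0$ with the following property. Let $I$ be $\R$ or a half-line with endpoint $0$. Suppose that $u=g+\D f(u)$ and $v=h+\D f(v)$ on $I$, where $u$ is locally in $X$, $\|v\|_{X(I)}\le B$ and $\|g-h\|_{X(I)}\le\varepsilon$. Then $\|u\|_{X(I)}\le B+2$.
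\end{lem}
\begin{proof}
It suffices to consider $t\ge0$. Split $[0,\I)$ into $O(1+(B/\eta_0)^a)$ intervals $[T_k,T_{k+1})$ on which $\|v\|_X\le\eta_0$, with $\eta_0$ a small constant. Let $\de(T)=\|u-v\|_{X(0,T)}$. As long as $\de(T)\le\eta_0$, we have for $T\in[T_k,T_{k+1})$
\[
 \de(T)\le\varepsilon+C(2B+1)^\al\de(T_k)+C(3\eta_0)^\al\de(T).
\]
The last term is absorbed. By continuity in $T$ and induction on $k$, $\de(\I)\le C(B)\varepsilon$ if $\varepsilon$ is small.
\end{proof}

\begin{lem}\label{weak}
Let $U_n$ be solutions, uniformly bounded in $\cH$ on intervals which exhaust $\R$. If $U_n(0)\rightharpoonup\Phi$, then the solution $U$ with data $\Phi$ is global and bounded. Moreover, for each $t$ we have $U_n(t)\rightharpoonup U(t)$ in $\cH$ and $u_n(t)\to u(t)$ in $L^r_{\rm loc}$.
\end{lem}
\begin{proof}
The $U_n$ are uniformly Lipschitz in $L^2\times H^{-2}$. So along a subsequence they converge weakly in $\cH$ at every $t$, and the first components converge in $L^r_{\rm loc}$. Then $f(u_n(t))$ converges weakly in $L^{r'}$, and the limit solves the integral equation. The limit is bounded in $\cH$, hence locally in $X$. By Lemma \ref{local}(2) it coincides with $U$.
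\end{proof}

\section{Profile decomposition}
We use the decomposition of Bahouri and G\'erard \cite{BG}, which involves no scaling parameter in our subcritical setting.

\begin{lem}\label{profile}
Let $\Phi_n$ be bounded in $\cH$. Along a subsequence, for every $J\ge1$,
\[
 \Phi_n=\sum_{j\le J}V(t_n^j)\tau_{x_n^j}\Phi^j+W_n^J ,
\]
where, for each $j$, either $t_n^j\equiv0$ or $t_n^j\to\pm\I$, and
$|t_n^j-t_n^k|+|x_n^j-x_n^k|\to\I$ for $j\ne k$. Moreover
\begin{gather}
 \lim_{J\to\I}\limsup_{n\to\I}\|\pi V(t)W_n^J\|_{L^\I L^r\cap X(\R)}=0,\label{rem}\\
 G(\Phi_n)=\sum_{j\le J}G(V(t_n^j)\Phi^j)+G(W_n^J)+o(1)\quad(n\to\I)\label{dec}
\end{gather}
for $G=S_c^0$, $N$ and $S_c$.

There is also a \emph{spatial decomposition}, in which all $t_n^j=0$ and \eqref{rem} is replaced with $\lim_J\limsup_nN(W_n^J)=0$. For it, \eqref{dec} holds also with $G=Q_c\circ\pi$.
\end{lem}
\begin{proof}
For a bounded sequence $W=(W_n)$, let $\mu(W)$ be the supremum of the norms of the weak subsequential limits of $V(-t_n)\tau_{-x_n}W_n$, over all choices of $(t_n,x_n)$. Summing the Sobolev inequality over unit balls gives
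\[
 \|w\|_r^r\lec\|w\|_{H^2}^2\sup_y\|w\|_{L^r(B(y,1))}^{r-2}.
\]
By Rellich's theorem, therefore,
\[
 \limsup_n\|\pi V(t)W_n\|_{L^\I L^r}^r\lec\mu(W)^{r-2}\sup_n\|W_n\|_\cH^2 .
\]
Starting from $W_n^0=\Phi_n$, choose successively a weak limit $\Phi^j$ of $V(-t_n^j)\tau_{-x_n^j}W_n^{j-1}$ with $\|\Phi^j\|_\cH\ge\mu(W^{j-1})/2$, and subtract the corresponding term. If $\mu$ vanishes at some step, the later profiles are $0$. If $t_n^j$ has a bounded subsequence, absorb its limit into $\Phi^j$.

By \eqref{decay}, $V(t_n)\tau_{x_n}\to0$ weakly when $|t_n|+|x_n|\to\I$. On the other hand, these operators converge strongly along a subsequence when $(t_n,x_n)$ is bounded. Since $V(-t_n^j)\tau_{-x_n^j}W_n^j\rightharpoonup0$, induction shows that the parameters of distinct nonzero profiles diverge from each other.

The same weak convergence gives \eqref{dec} for every bounded quadratic form invariant under the operators used. In particular $\sum_j\|\Phi^j\|_\cH^2<\I$, so $\mu(W^J)\to0$. This gives \eqref{rem}, by interpolation between $L^qL^r$ and $L^\I L^r$. The decoupling of $N$ at step $j$ follows from the Brezis-Lieb lemma \cite{BL} if $t_n^j\equiv0$, and from $N(V(t_n^j)\Phi^j)\to0$ otherwise.

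For the spatial decomposition, repeat the argument with $t_n=0$ throughout.
\end{proof}

In particular, apply the spatial decomposition to a minimizing sequence for \eqref{defm} with $Q_c=1$. Writing $\fy^j=\pi\Phi^j$, we get $\sum_jQ_c(\fy^j)\le1$ and
\[
 N_s^{-\al/2}=\sum_jN(\fy^j)\le N_s^{-\al/2}\sum_jQ_c(\fy^j)^{r/2}.
\]
Since $r>2$, one of the $\fy^j$ is a minimizer.

\section{Extraction of a critical element}
Fix $c$ with $s=|c|<\sqrt2$. We call a nonzero global solution $U$ a \emph{critical element} if $S_c(U)<m(s)$ and the set $\{\tau_{-x(t)}U(t)\mid t\in\R\}$ is precompact in $\cH$ for some function $x(t)$. We show that a failure of either part of Theorem \ref{main} produces a critical element.

\subsection{The scattering side}
We follow the scheme of \cite{KM}. As in \cite{IMN}, we define the threshold by a uniform bound. Let $S^*$ be the supremum of the numbers $A\in(0,m(s))$ for which
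\[
 \sup\{\|u\|_{X(\R)}\mid U(0)\in\K_c^+,\ S_c(U)\le A\}<\I .
\]
By Lemmas \ref{well}(1) and \ref{local}(1),
\begin{equation}\label{small}
 \|u\|_{X(\R)}^2\lec S_c(U)\quad\text{if $U(0)\in\K_c^+$ and $S_c(U)$ is small}.
\end{equation}
Hence $S^*>0$.

\begin{prop}\label{ext+}
If $S^*<m(s)$, then there is a critical element.
\end{prop}
\begin{proof}
Consider any sequence of solutions $U_n$ in $\K_c^+$ such that
\begin{equation}\label{PSseq}
 S_c(U_n)\to S^*,\qquad \|u_n\|_{X(-\I,0)}\to\I,\qquad\|u_n\|_{X(0,\I)}\to\I,
\end{equation}
where the norms may be infinite. Such a sequence exists, by the definition of $S^*$ and time translation. We claim that $U_n(0)$ has a subsequence converging in $\cH$ modulo translations.

Apply Lemma \ref{profile} to $U_n(0)$. We have $\Phi^1\ne0$, since otherwise the free evolution tends to $0$ in $X$, contrary to \eqref{PSseq}. By Lemma \ref{well}(1), $\limsup_n N(u_n(0))\le S^*/\ga<N_s$. So by \eqref{dec}, each term of the decomposition, including the remainder, has $N<N_s$ for large $n$. Hence $S_c$ of each term is comparable to the square of its norm.

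Let $U^j$ be the solution from Lemma \ref{local} with
$\|U^j(t_n^j)-V(t_n^j)\Phi^j\|_\cH\to0$. It lies in $\K_c^+$, so it is global. Moreover
\[
 \sum_jS_c(U^j)\le S^*,\qquad S_c(U^1)>0 .
\]

Suppose that $\|W_n^1\|_\cH$ stays away from $0$ along a subsequence. Then $S_c(U^j)<S^*$ for every $j$, so each $\|u^j\|_{X(\R)}$ is finite. By \eqref{small}, $B^2:=\sum_j\|u^j\|_{X(\R)}^2<\I$. Put
\[
 U_n^j(t)=\tau_{x_n^j}U^j(t+t_n^j),\qquad v_n^J=\sum_{j\le J}u_n^j .
\]
Approximate each $u^j$ in $X$ by a function with compact support in $\R^{1+d}$. For fixed $J$ and large $n$, the translated supports are disjoint. Using Minkowski's inequality, with $a,r\ge2$, and \eqref{nonlin}, we obtain
\[
 \limsup_n\|v_n^J\|_X\le B,\qquad\lim_n\Big\|\sum_{j\le J}f(u_n^j)-f(v_n^J)\Big\|_{X^*}=0 .
\]
Now $v_n^J=h_n^J+\D f(v_n^J)$, where
\[
 h_n^J=\pi V(t)\sum_{j\le J}U_n^j(0)+\D\Big[\sum_{j\le J}f(u_n^j)-f(v_n^J)\Big].
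\]
By \eqref{rem} and \eqref{Stz}, $\lim_J\limsup_n\|\pi V(t)U_n(0)-h_n^J\|_X=0$. Lemma \ref{stab} then bounds $\|u_n\|_{X(\R)}$ for large $n$, contrary to \eqref{PSseq}.

Thus $W_n^1\to0$ in $\cH$. If $t_n^1\to\pm\I$, then $\pi V(t)U_n(0)\to0$ in $X$ on the half-line $\pm t>0$, which again contradicts \eqref{PSseq} by Lemma \ref{local}(1). So $t_n^1\equiv0$, and the claim is proved.

The solution $U=U^1$ lies in $\K_c^+$ and has $S_c(U)=S^*$. By Lemma \ref{stab} and \eqref{PSseq}, its $X$ norm is infinite on both half-lines. Hence for any times $t_n$, the sequence $U(t_n+\cdot)$ satisfies \eqref{PSseq}. By the claim, the orbit of $U$ is precompact modulo translations.
\end{proof}

\subsection{The blow-up side}
Concentration compactness was used on this side of the well, for the Schr\"odinger equation, by Holmer and Roudenko \cite{HR}. Since the action has no sign here, we first minimize the supremum in time of a norm, as in \cite{KV}, and only afterwards the action. We need only the spatial decomposition and Lemma \ref{weak}.

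\begin{prop}\label{ext-}
If some solution in $\K_c^-$ exists and is bounded in $\cH$ on $[0,\I)$, then there is a critical element.
\end{prop}
\begin{proof}
Choose $A\in[0,m(s))$ not smaller than the action of this solution. Let $\cC$ be the set of global solutions in $\K_c^-$ such that
\[
 S_c(U)\le A,\qquad L(U):=\sup_{t\in\R}N(u(t))<\I .
\]
On $\cC$ we have $S_c^0(U(t))\le A+L(U)/r$ and $S_c(U)\ge-L(U)/r$.

\emph{Step 1.} Let $U_n$ be solutions in $\K_c^-$ with $S_c(U_n)\le A$, uniformly bounded on intervals which exhaust $\R$. Take the spatial decomposition of $U_n(0)$. By Lemma \ref{weak}, the solutions $U^j$ with data $\Phi^j$ are global and bounded. Restricting to disjoint balls around the points $x_n^j$, we get
\begin{equation}\label{sumN}
 \sum_jN(u^j(t))\le\liminf_nN(u_n(t))\qquad(t\in\R).
\end{equation}
Along a further subsequence, \eqref{dec} gives
\begin{equation}\label{sumS}
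 \lim_nS_c(U_n)=\sum_jS_c(U^j)+\rho,\qquad\rho=\lim_J\lim_nS_c^0(W_n^J)\ge0 .
\end{equation}

We claim that some $U^j$ belongs to $\cC$. If $S_c(U^j)<0$ for some $j$, then $N(\Phi^j)>N_s$ by Lemma \ref{well}(1), and $U^j\in\cC$. Otherwise $S_c(U^j)\le A$ for all $j$, by \eqref{sumS}. By \eqref{dec} and Lemma \ref{well}(3),
\[
 \sum_j(Q_c-N)(\pi\Phi^j)\le\limsup_n\,(Q_c-N)(u_n(0))\le-2(m(s)-A)<0 .
\]
So one term on the left is negative. That profile has $N(\Phi^j)>N_s$ by Lemma \ref{well}(1), which proves the claim. Applying it to forward time translates of the given solution, we see that $\cC\ne\emptyset$.

\emph{Step 2.} Let $L_*=\inf_\cC L$, and let $U_n\in\cC$ satisfy $L(U_n)\to L_*$. Relabel the profiles so that $U^1\in\cC$. By \eqref{sumN}, $L(U^1)=L_*$, and then $\inf_tN(u^j(t))=0$ for every $j\ne1$. By Lemma \ref{well}(1), each nonzero $U^j$ with $j\ne1$ has $S_c(U^j)>0$. Hence \eqref{sumS} gives
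\begin{equation}\label{lsc}
 L(U^1)=L_*,\qquad S_c(U^1)\le\lim_nS_c(U_n).
\end{equation}
Equality holds in the second relation only if all the other profiles vanish and $\rho=0$. In that case $\tau_{-x_n^1}U_n(0)\to\Phi^1$ in $\cH$.

\emph{Step 3.} By Step 2, the set $\cC_*=\{U\in\cC\mid L(U)=L_*\}$ is nonempty, and $S_c$ is bounded below on it. Applying Step 2 to a minimizing sequence, we find a minimizer $U$ of $S_c$ on $\cC_*$. For any times $t_n$, apply Step 2 to $U(t_n+\cdot)$. By minimality, equality holds in \eqref{lsc}. So $U(t_n)$ has a subsequence converging modulo translations, and $U$ is a critical element.
\end{proof}

\section{Extinction of the critical element}
It remains to prove the following, which treats both sides of the well at once.

\begin{prop}\label{rigid}
There is no critical element.
\end{prop}

Suppose that $U$ is one.

\subsection{Aligning the velocity}
Rotate the coordinates so that $P(U)=(|P|,0,\dots,0)$. Since
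\[
 E(U)-s|P|\le E(U)-c\cdot P(U)<m(s),
\]
we may replace $c$ with $(s,0,\dots,0)$. Then $U$ stays in one of the sets $\K_c^\pm$, and Lemma \ref{sign} applies to $u(t)$ whenever $u(t)\ne0$.

\subsection{Consequences of compactness}
Let $\mathcal O$ be the closure of $\{\tau_{-x(t)}U(t)\}$. We have $0\notin\mathcal O$. Otherwise $E(U)=0$ and $U(t)$ is arbitrarily small at some times, whereas small nonzero data have positive energy.

Let $T$ be a common existence time for the data in $\mathcal O$, given by Lemma \ref{local}(2). By continuous dependence, the values on $[0,T]$ of the solutions starting from $\mathcal O$ form a compact set $\mathcal O'$.

The increments $x((n+1)T)-x(nT)$ are bounded. Indeed, $U((n+1)T)$ lies in $\mathcal O'$ after translation by $-x(nT)$, and in $\mathcal O$ after translation by $-x((n+1)T)$. Unbounded increments would give a sequence in $\mathcal O$ converging weakly to $0$, which is impossible.

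Let $y(t)=(y_1(t),y'(t))$ be the piecewise linear function with $y(nT)=x(nT)$. It is Lipschitz, and $\{\tau_{-y(t)}U(t)\}$ is precompact. Therefore
\begin{equation}\label{tail}
 \omega(R):=\sup_t\int_{|x'-y'(t)|\ge R}\big(|\dot u|^2+|\na^2u|^2+|\na u|^2+|u|^r\big)dx\to0
\end{equation}
as $R\to\I$.

Every $\Phi\in\mathcal O$ has the same action as $U$. By Lemma \ref{well}(2), it lies in the same set $\K_c^\pm$ as $U$. The solution $v$ with data $\Phi$ does not vanish identically on $[0,T]$. So by Lemma \ref{sign}, $\pm\int_0^TK(v(t))\,dt>0$. This integral is continuous in $\Phi$. By compactness there is $\de>0$ such that
\begin{equation}\label{lower}
 \pm\int_{nT}^{(n+1)T}K(u(t))\,dt\ge\de T\qquad\text{for all integers }n .
\end{equation}

\subsection{Transverse dispersion and contradiction}
Fix $\chi\in C_c^\I(\R^{d-1})$ equal to $1$ on the unit ball. For $R\ge1$ define
\begin{gather*}
 \Gamma(t,x)=\Big(0,\ (x'-y'(t))\,\chi\Big(\frac{x'-y'(t)}R\Big)\Big),\qquad
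 \mathcal A=\Gamma\cdot\na+\tfrac12\operatorname{div}\Gamma,\\
 Z(t)=\LR{\dot u,\mathcal Au}_{L^2}.
\end{gather*}
Then $|\na^k\Gamma|\lec R^{1-k}$ for $k\ge0$, and $|Z|\lec R$. Since $\mathcal A$ is skew-adjoint,
\begin{equation}\label{virial}
 \dot Z=-\LR{\Delta u,[\Delta,\mathcal A]u}+\ga\int(\operatorname{div}\Gamma)|u|^rdx+\LR{\dot u,\dot{\mathcal A}u}.
\end{equation}
To justify this, one mollifies $u$ in $x$ and integrates in time. The right side is continuous on $\cH$, and the term $\LR{f(u),\mathcal Au}$ passes to the limit because $u$ is locally in $Y$.

We have
\[
 [\Delta,\mathcal A]u=2\sum_{j,k}\partial_j\Gamma_k\,\partial_j\partial_ku+O\big(R^{-1}(|\na u|+|u|)\big).
\]
On $|x'-y'(t)|\le R$ the sum equals $2\Delta'u$, and $\operatorname{div}\Gamma=d-1$. Also
$\LR{\Delta u,\Delta'u}=\|\Delta'u\|_2^2+\|\partial_1\na'u\|_2^2$.
So the first two terms in \eqref{virial} add up to $-K(u)+O(\omega(R)+R^{-1})$.

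On the same region $\dot\Gamma=-(0,\dot y')$, while $|\dot\Gamma|\lec1$ and $|\operatorname{div}\dot\Gamma|\lec R^{-1}$ everywhere. Hence
\[
 \LR{\dot u,\dot{\mathcal A}u}=-\dot y'\cdot\int\dot u\,\na'u\,dx+O(\omega(R)+R^{-1}).
\]
The integral vanishes, because the momentum has no transverse component. Thus
\[
 |\dot Z+K(u)|\le C(\omega(R)+R^{-1}),
\]
with $C$ independent of $R$ and $t$. By \eqref{tail}, we can fix $R$ so that the right side is at most $\de/2$. Then \eqref{lower} gives $|Z(nT)-Z(0)|\ge n\de T/2$ for all $n\ge1$. This contradicts $|Z|\lec R$, and proves Proposition \ref{rigid}. \qed

\begin{proof}[Proof of Theorem \ref{main}]
Choose $c$ of length $s$ with $c\cdot P(U)=s|P(U)|$. Then $U(0)\in\K_c^+\cup\K_c^-$.

By Propositions \ref{ext+} and \ref{rigid}, $S^*=m(s)$. So every solution in $\K_c^+$ has finite $X(\R)$ norm, and it scatters in both directions by Lemma \ref{local}(3) and time reversal. This proves (1).

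By Propositions \ref{ext-} and \ref{rigid}, no solution in $\K_c^-$ is both global and bounded for $t>0$. If its forward existence time is finite, then its norm tends to infinity by Lemma \ref{local}(2). In either case it is unbounded. Lemma \ref{bounded} excludes forward global existence when $(d-2)\al\le8$ or $s=0$. Time reversal preserves $E$, $|P|$ and $N(u(0))$, so the same holds for $t<0$. This proves (2).
\end{proof}

\end{document}
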